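\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\newenvironment{mproof}{\begin{trivlist}\item[]{\em Proof: }}{\hfill$\Box$\end{trivlist}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cls}[1]{#1/{\approx}}

\begin{document}

\begin{center}
{\Large\bf Counting in Lexicographic Semigroupoids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\bf Abstract\end{center}
{\small
Power's classification of lexicographic semigroupoids over countable linear orderings is given a short, elementary proof. Predecessors are counted in finite subsets of one orbit, and a single sum of roots of unity is evaluated. The same proof describes all the isomorphisms.}

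\vspace{.3in}

Take a product of finite chains indexed by a countable linear ordering $\Omega$, and compare two points lexicographically whenever they differ in only finitely many places. The resulting topological binary relation is a lexicographic semigroupoid. Such relations coordinatise a family of limits of upper triangular matrix algebras, and they were classified by Power \cite[Theorem 5]{lex}. To form the invariant, collapse the finite intervals of $\Omega$ and label each point of the quotient ordering by a pair of generalised integers, taken up to the transfer of finite factors.

The case $\Omega=\ZZ$ is that of the alternation algebras, classified earlier by Hopenwasser and Power \cite{hp} and by Poon \cite{poon}. Donsig and Hopenwasser \cite{dh} gave a short treatment of this case using order preserving embeddings, but the embeddings that arise for general $\Omega$ need not be order preserving. The only proof of the general theorem known to us is Power's. It analyses closed orbits and their invariant measures, settles the case of $\ZZ$ by means of gap points and an argument with arithmetic progressions, and then reduces to that case through quotient relations.

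The proof below treats all orderings at once and uses no measures, orbit closures or quotient relations. The idea is that, in a finite set which is closed under changing enough digits, the number of predecessors of a point is a \emph{linear} function of the digits of that point. An isomorphism preserves these numbers, so comparing coefficients gives a formula for it. The arithmetic conditions are read off from the formula.

Section 1 contains the definitions. In section 2 we rephrase the invariant for an interval of integers and construct isomorphisms by regrouping digits. The counting is done in section 3. In section 4 we prove the classification and describe the automorphisms, and section 5 records the consequence for operator algebras. Sections 1 to 4 are self-contained.

\section{Preliminaries}

Let $\Omega$ be a countable linear ordering, whose elements we call \emph{places}, and let $\mu:\Omega\to\{2,3,\dots\}$. Put $[n]=\{0,\dots,n-1\}$ and
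\[
X_\mu=\prod_{w\in\Omega}[\mu(w)].
\]
For a finite set $F\subseteq\Omega$ let $E_F$ be the set of pairs of points that agree outside $F$. Write $x<y$ if $x$ and $y$ are distinct, differ in finitely many places, and satisfy $x_w<y_w$ at the first of these. The \emph{lexicographic semigroupoid} is $R_\mu=\{(x,y):x\le y\}$. Its topology is inherited from $\bigcup_F E_F$, where a basic open set is obtained from some $E_F$ by prescribing $x|F$ and $y|F$. Thus each $E_F$ is compact and open, and carries its usual topology as a subset of $X_\mu\times X_\mu$.

Let $(\Lambda,\nu)$ be a second such pair. An \emph{isomorphism} from $R_\mu$ to $R_\nu$ is a bijection $\alpha:X_\mu\to X_\nu$ for which $\alpha\times\alpha$ restricts to a homeomorphism of $R_\mu$ onto $R_\nu$. Restricting to the diagonal shows that $\alpha$ is a homeomorphism. Since $R_\mu\cap E_F$ is compact, and contains each pair in $E_F$ or its reverse, we also have:
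\begin{equation}\label{bounded}
\mbox{for each finite $F$ there is a finite $G$ with }
(\alpha\times\alpha)(E_F)\subseteq E_G.
\end{equation}
Conversely, by the description of the topology, a homeomorphism $\alpha$ with $(\alpha\times\alpha)(R_\mu)=R_\nu$ is an isomorphism if $\alpha$ and $\alpha^{-1}$ satisfy (\ref{bounded}).

It follows that isomorphisms can be multiplied together. Suppose that $\Omega$ and $\Lambda$ are partitioned into intervals $I_j$ and $J_j$, both indexed increasingly by the same linear ordering. Then \emph{a product of isomorphisms $R_{\mu|I_j}\to R_{\nu|J_j}$ is an isomorphism $R_\mu\to R_\nu$.} Indeed, (\ref{bounded}) holds in both directions because a finite set meets only finitely many of the intervals, and the order of two comparable points is decided in the first interval on which they differ.

We now recall the invariant. Write $w\approx w'$ if only finitely many places lie between $w$ and $w'$. The classes are intervals, so $\cls\Omega$ is linearly ordered, and each class $c$ is order isomorphic to an interval of $\ZZ$. Fix a cut in $c$, immediately before or after one of its places. Reading outwards from the cut, let $r_1,r_2,\dots$ be the values of $\mu$ on the right and $s_1,s_2,\dots$ those on the left. If $c$ ends on either side, continue that list with ones. Define the pair of generalised integers (formal products of prime powers, with infinite exponents allowed)
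\[
p_\mu(c)=(\ul r,\ul s)=(r_1r_2\cdots,\ s_1s_2\cdots).
\]
Write $(\ul r,\ul s)\sim(\ul t,\ul u)$ if $\ul r\,\ul s=\ul t\,\ul u$ and there are coprime positive integers $a,b$ with
\begin{equation}\label{sim}
b\ul r=a\ul t,\qquad a\ul s=b\ul u.
\end{equation}
The condition $\ul r\,\ul s=\ul t\,\ul u$ follows from (\ref{sim}), on multiplying and cancelling the finite factor $ab$. Moving the cut replaces $p_\mu(c)$ by an equivalent pair.

\section{Intervals of Integers}

For positive rationals, $\xi\mid\eta$ means that $\eta/\xi$ is an integer. A \emph{scale} is a sequence $\sigma=(\sigma_k)_{k\in\ZZ}$ of positive rationals with $\sigma_k\mid\sigma_{k-1}$ for all $k$. Two scales \emph{interlace} if every term of either one divides some term of the other and is a multiple of some term of the other.

The scale of a class $c$ is
\[
\sigma^c=\Bigl(\dots,\ s_1s_2,\ s_1,\ 1,\ \frac1{r_1},\ \frac1{r_1r_2},\ \dots\Bigr).
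\]
Each place $w\in c$ corresponds to a step of this sequence, from a term $Q_w$ to the next term $q_w$, and every term equals some $Q_w$ or $q_w$. We have
\[
Q_w=\mu(w)q_w,\qquad q_w=Q_{w'}\ \mbox{ if $w'$ is the immediate successor of $w$.}
\]
The \emph{value} on $c$ of a finitely supported point $x$ is the number
\[
|x|_c=\sum_{w\in c}x_wq_w,
\]
whose mixed radix expansion is $x|c$. The same notation is used for $(\Lambda,\nu)$. In the next two lemmas $c$ is a class of $\Omega$ and $d$ is a class of $\Lambda$.

\begin{lemma}\label{arith}
We have $p_\mu(c)\sim p_\nu(d)$ if and only if $\lambda\sigma^c$ and $\sigma^d$ interlace for some positive rational $\lambda$.
\end{lemma}

\begin{mproof}
Let $p_\nu(d)=(\ul t,\ul u)$ and let $\lambda=a/b$ in lowest terms. Every term of $\lambda\sigma^c$ is a multiple of a term of $\sigma^d$ exactly when each $br_1\cdots r_m$ divides some $at_1\cdots t_n$, that is, when $b\ul r\mid a\ul t$. Likewise, every term of $\lambda\sigma^c$ divides a term of $\sigma^d$ exactly when $a\ul s\mid b\ul u$. Exchanging the two scales reverses these divisibilities. So interlacing is equivalent to (\ref{sim}).
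\end{mproof}

\begin{lemma}\label{recode}
If $\lambda\sigma^c$ and $\sigma^d$ interlace, there is an isomorphism $\beta:R_{\mu|c}\to R_{\nu|d}$ with $|\beta x|_d=\lambda|x|_c$ for all finitely supported $x$.
\end{lemma}

\begin{mproof}
For a scale $\sigma$ let $R(\sigma)$ be the lexicographic semigroupoid on $\prod_k[\sigma_{k-1}/\sigma_k]$, where one-point factors are ignored, and give a finitely supported point the value $\sum x_k\sigma_k$. Then $R(\lambda\sigma^c)=R_{\mu|c}$ and $R(\sigma^d)=R_{\nu|d}$, so we need a value preserving isomorphism $R(\sigma)\to R(\tau)$ for interlacing scales $\sigma,\tau$.

Suppose first that $\tau=(\sigma_{k_j})_{j\in\ZZ}$ is a subsequence of $\sigma$. Replace the block of digits $x_k$, $k_{j-1}<k\le k_j$, by the single digit $\sum x_k\sigma_k/\sigma_{k_j}$. This is an order isomorphism of the finite lexicographic product onto $[\tau_{j-1}/\tau_j]$, and the product of these maps is the required isomorphism.

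In general, work outwards from $k_0=0$ in both directions to choose strictly increasing indices $k_j,l_j$ ($j\in\ZZ$) with $\sigma_{k_{j+1}}\mid\tau_{l_j}\mid\sigma_{k_j}$. Interlacing permits each choice. The scale $(\dots,\sigma_{k_0},\tau_{l_0},\sigma_{k_1},\tau_{l_1},\dots)$ shares one subsequence with $\sigma$ and another with $\tau$, so the first case applies.
\end{mproof}

\section{Counting Predecessors}

Let $D_\mu$ be the set of finitely supported points of $X_\mu$, and let $e_w$ be the point with digit $1$ at $w$ and $0$ elsewhere. Call $S\subseteq D_\mu$ \emph{saturated at $w$} if it is closed under arbitrary changes of the digit at $w$.

Let $V$ be the rational vector space of rational sequences, two sequences being identified if they eventually agree. For eventually positive $f,g\in V$ write $f\gg g$ if $g_n/f_n\to0$.

\begin{prop}\label{count}
Let $S_1,S_2,\dots$ be finite subsets of $D_\mu$ containing $0$, and suppose that, for each place $w$, the set $S_n$ is saturated at $w$ for all large $n$. For $x\in D_\mu$ define $N(x)\in V$ by
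\[
N_n(x)=\#\{z\in S_n:z<x\}.
\]
Then there are linearly independent, eventually positive elements $\eps_c\in V$, $c\in\cls\Omega$, such that $\eps_c\gg\eps_{c'}$ whenever $c<c'$, and
\[
N(x)=\sum_c|x|_c\,\eps_c\qquad(x\in D_\mu).
\]
\end{prop}

\begin{mproof}
Note that $N_n(e_w)$ counts the points of $S_n$ that vanish at $w$ and at all earlier places. In particular it is positive.

Let $S_n$ be saturated at each place in the support of $x$. Sort the points $z<x$ of $S_n$ by the first place $w$ at which they differ from $x$, and by the digit $j<x_w$ that they have there. For fixed $w$ and $j$, replacing all digits up to and including that at $w$ by zeros alters only places in the support of $x$. It is therefore a bijection from these points onto those counted by $N_n(e_w)$. Hence
\begin{equation}\label{linear}
N(x)=\sum_w x_wN(e_w).
\end{equation}

If $S_n$ is saturated at $w'$, then $\mu(w')N_n(e_{w'})$ counts the points of $S_n$ that vanish at all places before $w'$. So for $w<w'$ and large $n$,
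\begin{equation}\label{step}
N_n(e_w)\ge\mu(w')N_n(e_{w'}),
\end{equation}
with equality if $w'$ is the immediate successor of $w$. The case of equality shows that $N(e_w)/q_w$ is the same for all $w$ in a class $c$. Call it $\eps_c$. Then (\ref{linear}) is the stated formula.

If $w\in c$, $w'\in c'$ and $c<c'$, then infinitely many places lie between $w$ and $w'$. Applying (\ref{step}) along $k$ of them gives $N_n(e_w)\ge2^kN_n(e_{w'})$ for large $n$. As $k$ is arbitrary, $\eps_c\gg\eps_{c'}$. Finally, a nontrivial linear relation is impossible, as one sees on dividing by the earliest $\eps_c$ that occurs in it and letting $n\to\infty$.
\end{mproof}

\section{The Classification}

\begin{theorem}[Power]\label{main}
Let $\Omega,\Lambda$ be countable linear orderings, and let $\mu,\nu$ be maps from them to $\{2,3,\dots\}$. Then $R_\mu$ is isomorphic to $R_\nu$ if and only if there is an order isomorphism $\pi:\cls\Omega\to\cls\Lambda$ with $p_\nu(\pi(c))\sim p_\mu(c)$ for every class $c$.
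\end{theorem}

\begin{mproof}
Given $\pi$, Lemmas \ref{arith} and \ref{recode} provide isomorphisms $R_{\mu|c}\to R_{\nu|\pi(c)}$, and we take their product.

Conversely, let $\alpha$ be an isomorphism. Any nonzero digit can be lowered, so $0$ is the only point with no predecessor, and $\alpha(0)=0$. Hence $\alpha$ maps $D_\mu=\{x:0\le x\}$ onto $D_\nu$.

Choose finite sets $F_1\subseteq F_2\subseteq\cdots$ with union $\Omega$, and let $S_n$ be the set of points supported in $F_n$. This is the $E_{F_n}$-class of $0$. For $v\in\Lambda$, property (\ref{bounded}) for $\alpha^{-1}$ shows that $E_{\{v\}}$ is carried into $E_{F_n}$ for large $n$, and then $\alpha(S_n)$ is saturated at $v$. Thus Proposition \ref{count} applies both to $(S_n)$ and to $(\alpha(S_n))$, giving families $(\eps_c)$ and $(\delta_d)$ in $V$. Since $x$ has as many predecessors in $S_n$ as $\alpha x$ has in $\alpha(S_n)$,
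\begin{equation}\label{two}
\sum_c|x|_c\,\eps_c=\sum_d|\alpha x|_d\,\delta_d\qquad(x\in D_\mu).
\end{equation}

Taking $x=e_w$ and $x=\alpha^{-1}e_v$, we see that each family consists of non-negative combinations of the other, so they generate the same cone. The extreme rays of the cone generated by a linearly independent family are just the rays through its members. Therefore $\eps_c=\lambda_c\delta_{\pi(c)}$ for some bijection $\pi:\cls\Omega\to\cls\Lambda$ and positive rationals $\lambda_c$. Both families are ordered by $\gg$ as their classes are ordered, so $\pi$ is an order isomorphism. Comparing coefficients in (\ref{two}) now gives
\begin{equation}\label{formula}
|\alpha x|_{\pi(c)}=\lambda_c|x|_c\qquad(x\in D_\mu,\ c\in\cls\Omega).
\end{equation}

Fix $c$, and put $d=\pi(c)$ and $\lambda=\lambda_c$. By Lemma \ref{arith} it remains to show that $\lambda\sigma^c$ and $\sigma^d$ interlace. Formula (\ref{formula}) holds equally for $\alpha^{-1}$, with $\pi^{-1}$ and the reciprocal constants. So by symmetry it is enough to find, for each $v\in d$, places $w,w'\in c$ with
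\[
\lambda q_{w}\mid q_v\qquad\mbox{and}\qquad Q_v\mid\lambda Q_{w'}.
\]

For the first, put $x=\alpha^{-1}e_v$. Then $q_v=\lambda|x|_c$, and this is a multiple of $\lambda q_w$, where $w$ is the last place of $c$ at which $x$ is nonzero.

For the second, put $\chi(\xi)=\exp(2\pi i\xi/Q_v)$, where $\pi$ has its usual numerical meaning, and choose $n$ with $\alpha(S_n)$ saturated at $v$. Since $\chi(q_v)$ is a primitive root of unity of order $\nu(v)\ge2$, summing first over the digit at $v$ gives $\sum_{y\in\alpha(S_n)}\chi(|y|_d)=0$. By (\ref{formula}),
\[
0=\sum_{x\in S_n}\chi(\lambda|x|_c)
=\prod_{w\in F_n\setminus c}\mu(w)\ \cdot\prod_{w\in F_n\cap c}\ \sum_{j=0}^{\mu(w)-1}\chi(\lambda q_w)^j.
\]
One of the geometric sums must vanish, say that at $w'$. Then
\[
\chi(\lambda Q_{w'})=\chi(\lambda q_{w'})^{\mu(w')}=1,
\]
which says that $Q_v\mid\lambda Q_{w'}$.
\end{mproof}

\noindent{\bf Remarks 1.} For a dense ordering the classes are singletons, and for $\ZZ$ there is only one class. These cases are Theorems 2 and 3 of \cite{lex}. The variant for products of finite partial orders \cite[Theorem 6]{lex} is not considered here.

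\medskip
\noindent{\bf 2.} For $\Omega=\ZZ$, the value $|x|_c$ is Power's function $d_\mu$. He obtains the scaling law (\ref{formula}) in that case from the uniqueness of invariant measures \cite{outer,lex}, and our counting functions are finite substitutes for those measures. The regrouping of digits in Lemma \ref{recode} is the standard telescoping and intertwining construction; compare \cite{hp,poon} and de Bruijn's number systems \cite{db2}. Vanishing character sums are a classical tool for factorisations of abelian groups, as in \cite{db1}. Here one such sum replaces the arithmetic progression argument of \cite{lex}.

\vspace{.2in}
\noindent{\bf Automorphisms}
\vspace{.1in}

The proof has identified each isomorphism explicitly.

\begin{coroll}\label{all}
Formula (\ref{formula}) gives a bijection between the isomorphisms $R_\mu\to R_\nu$ and the pairs $(\pi,(\lambda_c))$ in which $\pi:\cls\Omega\to\cls\Lambda$ is an order isomorphism and $\lambda_c\sigma^c$ interlaces with $\sigma^{\pi(c)}$ for every $c$.
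\end{coroll}

\begin{mproof}
Each isomorphism has such a pair, which is unique, as one sees by taking $x=e_w$. Each pair occurs, by Lemma \ref{recode} and the formation of products. The pair determines $\alpha$, because a point of $D_\nu$ is determined by its values and $D_\mu$ is dense in $X_\mu$.
\end{mproof}

By (\ref{sim}), the scales $\lambda\sigma^c$ and $\sigma^c$ interlace exactly when $\lambda$ lies in the multiplicative group $U_c$ generated by the primes that have infinite exponent in both entries of $p_\mu(c)$. Hence there is an exact sequence
\[
1\longrightarrow\prod_cU_c\longrightarrow{\rm Aut}(R_\mu)\longrightarrow\Pi\longrightarrow1,
\]
where $\Pi$ is the group of order automorphisms of $\cls\Omega$ that preserve $p_\mu$ up to $\sim$. For $\Omega=\ZZ$ this is the theorem of \cite{outer}, of which Ramsey \cite{ram} gave another proof. Peters and Poon \cite{pp} computed automorphism groups for certain members of a wider lexicographic family, and we make no claim of priority for this description.

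\section{Applications to Operator Algebras}

For a finite set $F\subseteq\Omega$ let $T_F$ be the algebra of matrices in $\bigotimes_{w\in F}M_{\mu(w)}$ that are upper triangular for the lexicographic ordering of the basis. Inserting identity tensor factors embeds $T_F$ in $T_G$ when $F\subseteq G$. The closed direct limit is the lexicographic algebra $A(\Omega,\mu)$ of \cite{prod}, and its fundamental relation is $R_\mu$.

Two triangular UHF algebras are isometrically isomorphic if and only if their fundamental relations are isomorphic \cite[Theorem 7.5]{book}. Also, Donsig, Hudson and Katsoulis \cite{dhk} showed that lexicographic algebras which are isomorphic as complex algebras are isometrically isomorphic. Together with Theorem \ref{main}, these two results recover the classification in \cite[Theorem 7]{lex} and \cite{dhk}.

\begin{coroll}
The algebras $A(\Omega,\mu)$ and $A(\Lambda,\nu)$ are isomorphic, isometrically or algebraically, if and only if there is an order isomorphism $\pi:\cls\Omega\to\cls\Lambda$ with $p_\nu(\pi(c))\sim p_\mu(c)$ for every class $c$.
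\end{coroll}

\begin{thebibliography}{99}

\bibitem{db1} N. G. de Bruijn, On the factorization of finite abelian groups, {\it Indag. Math.} 15 (1953), 258--264.

\bibitem{db2} N. G. de Bruijn, On number systems, {\it Nieuw Arch. Wisk.} (3) 4 (1956), 15--17.

\bibitem{dh} A. P. Donsig and A. Hopenwasser, Order preservation in limit algebras, {\it J. Funct. Anal.} 133 (1995), 342--394.

\bibitem{dhk} A. P. Donsig, T. D. Hudson and E. G. Katsoulis, Algebraic isomorphisms of limit algebras, {\it Trans. Amer. Math. Soc.} 353 (2001), 1169--1182.

\bibitem{hp} A. Hopenwasser and S. C. Power, Classification of limits of triangular matrix algebras, {\it Proc. Edinburgh Math. Soc.} 36 (1993), 107--121.

\bibitem{pp} J. R. Peters and Y. T. Poon, Lexicographic TAF algebras, {\it Trans. Amer. Math. Soc.} 349 (1997), 4825--4855.

\bibitem{poon} Y. T. Poon, A complete isomorphism invariant for a class of triangular UHF algebras, {\it J. Operator Theory} 27 (1992), 221--230.

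\bibitem{book} S. C. Power, {\it Limit Algebras}, Pitman Research Notes in Mathematics 278, Longman, 1992.

\bibitem{outer} S. C. Power, On the outer automorphism groups of triangular alternation limit algebras, arXiv:funct-an/9302003.

\bibitem{prod} S. C. Power, Infinite lexicographic products of triangular algebras, arXiv:funct-an/9406001.

\bibitem{lex} S. C. Power, Lexicographic semigroupoids, arXiv:funct-an/9406002. Theorem numbers refer to this version.

\bibitem{ram} C. Ramsey, Automorphisms and dilation theory of triangular UHF algebras, arXiv:1301.0370.

\end{thebibliography}

\end{document}
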